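\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Cu}{\mathcal C}
\newcommand{\Dp}{{\rm D}^{\rm pr}}
\newcommand{\fr}{\mathbf f}
\newcommand{\ve}{\mathbf v}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title[Deformations of Witt-Burnside rings]
{Deformations of Witt-Burnside rings and formal group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine all deformations of the Witt-Burnside ring of a profinite group $G$ that arise from weighting the terms of the ghost map according to the index, over any torsion-free base ring $R$. Oh's $q$-deformation is given by the weight $q^{n-1}$ with $q\in\Z$. We first show that, up to strict natural isomorphism, the weights that yield abelian groups are those of commutative formal group laws. We then decide which laws yield rings. The resulting ring functors correspond bijectively to the idempotents of $\prod_pR/pR$, where $p$ runs over the primes dividing the order of $G$. For $R=\Z$ they correspond to arbitrary sets of such primes. Finally, for $R=\Z$, we prove that two of these functors have abstractly isomorphic values at a commutative ring only if the values are strictly isomorphic.
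\end{abstract}

\maketitle

\section{Introduction}

Witt vectors and Burnside rings were brought together by Dress and Siebeneicher \cite{DS}, who attached a ring-valued functor $\W_G$ to every profinite group $G$. An element of $\W_G(A)$ is a family $x=(x_U)$ in $A$, indexed by the conjugacy classes of open subgroups of $G$. The ring operations are forced by requiring the ghost map to be a homomorphism. That map is the case $a_1=a_2=\cdots=1$ of
\begin{equation}\label{intro}
\Phi^a_G(x)_U=\sum_{[V]}\varphi_U(G/V)\,a_{(V:U)}\,x_V^{(V:U)},
\end{equation}
where $\varphi_U(G/V)$ counts the $U$-fixed points of $G/V$ and $(V:U)=(G:U)/(G:V)$.

Other sequences $a=(a_n)$ come from formal group laws. If $G=\hat\Z$ and $\sum a_nX^n/n$ is the logarithm of a law $F$, then \eqref{intro} defines an abelian group, the group of curves of $F$ (\cite{H}). Lenart \cite{L} discovered that it even defines a ring when
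$$F=F_q:=X+Y-qXY,\qquad a_n=q^{n-1},\qquad q\in\Z .$$
In \cite{O1}, Oh proved that this sequence defines a ring functor $\W_G^q$ for every $G$. For abelian $G$ he also classified the rings $\W^q_G(A)$ up to \emph{strict} isomorphism, that is, up to isomorphism commuting with the ghost maps. He pursued the classification of this integer family for general $G$ in \cite{O2,O3}.

A second kind of deformation, in which the product of ghost components is rescaled, was studied for $G=\hat\Z$ by Oh \cite{O4} and by Deninger and Oh \cite{DO}. The latter paper shows that it is universal, over reduced bases, among deformations equipped with Frobenius lifts and Verschiebung maps.

These results leave open how far the family $\W_G^q$ is from exhausting the construction \eqref{intro}. We answer this question for every profinite group $G$, every torsion-free base ring $R$ and every sequence $a$ in $R$ with $a_1=1$. Write $\Dp(G)$ for the set of primes dividing the order of $G$.
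\begin{enumerate}
\item
Every commutative formal group law, of any dimension, yields a functor to abelian groups. Conversely, every such functor defined by \eqref{intro} is strictly isomorphic to one of these (Theorems \ref{existence} and \ref{converse}).
\item
A one-dimensional law yields a ring functor exactly when, for each prime power $p^k$ dividing the order of $G$, it is $p$-adically strictly isomorphic through degree $p^k$ to $X+Y-eXY$ with $e$ idempotent. All ring functors defined by \eqref{intro} are classified by the idempotent
$$(a_p\bmod p)_p\in\prod_{p\in\Dp(G)}R/pR,$$
and every idempotent occurs (Theorem \ref{main}). For $R=\Z$ there is thus one deformation for each subset of $\Dp(G)$. The functors $\W^q_G$ account only for the finite subsets and for $\Dp(G)$ itself.
\item
For $R=\Z$ and any commutative ring $A$, the values at $A$ of two deformations are isomorphic as abstract rings if and only if they are strictly isomorphic. For general $R$ the same holds for isomorphisms that commute with homotheties (Theorem \ref{classification}).
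\end{enumerate}
The existence theorem of \cite{O1} is a special case of (2). Its classification theorem is the special case of (3) in which $G$ is abelian, $a_n=q^{n-1}$, and only strict isomorphisms are allowed.

The passage from $\hat\Z$ to $G$ rests on the Frobenius-Wielandt homomorphism of Dress, Siebeneicher and Yoshida \cite{DSY}, which lets us describe the image of $\Phi_G^a$ in terms of curves. Combined with a Sylow argument, this shows that the integrality of any multilinear operation depends only on the order of $G$. From the theory of formal groups we borrow Cartier's $p$-typification and Lazard's extension theorem.

The plan is as follows. Section \ref{prelim} introduces weighted ghost maps. Section \ref{groups} constructs the Witt-Burnside group of a formal group law, with its inductions and restrictions. The main results on deformations are in Section \ref{rings}, and the proofs postponed there are given in Section \ref{proofs}. The last section classifies the individual rings.

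\section{Weighted ghost maps of a profinite group}\label{prelim}

Throughout, $R$ is a commutative ring with identity whose additive group is torsion-free, and $R$-algebras are commutative with identity. The rings that we construct need not have an identity. Let $R_p=\varprojlim R/p^nR$. This is a torsion-free $\Z_{(p)}$-algebra with $R_p/p^nR_p=R/p^nR$, so that
\begin{equation}\label{local}
(R\otimes\Q)/R\cong\bigoplus_p\,(R_p\otimes\Q)/R_p .
\end{equation}

Let $\OO(G)$ be the set of conjugacy classes of open subgroups of $G$. As in \cite{O1}, $[V]\preceq[U]$ means that $U$ lies in a conjugate of $V$, that is, $\varphi_U(G/V)\ne0$. For a given $U$ there are only finitely many such $[V]$. Put
$$\nu(U)=\varphi_U(G/U)=(N_G(U):U).$$
We write $n\mid|G|$ if $n$ divides the index of some open subgroup. In the notation $p^k\mid|G|$, it is understood that $p$ is prime and $k\ge1$.

For a sequence $c=(c_n)_{n\ge1}$ in $A^d$ and an open subgroup $V$, define $T_V(c)\in(A^d)^{\OO(G)}$ by
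$$T_V(c)_U=\varphi_U(G/V)\,c_{(V:U)},$$
which is read as $0$ unless $[V]\preceq[U]$.

\begin{df}
A \emph{weight} of dimension $d$ over $R$ is a sequence $a=(a_n)_{n\ge1}$, where $a_n$ is a $d$-tuple of homogeneous polynomials of degree $n$ over $R$ in $X=(X_1,\dots,X_d)$, and $a_1(X)=X$. For an $R$-algebra $A$ and $y\in A^d$ put $a(y)=(a_n(y))_{n\ge1}$. The \emph{ghost map} of $a$ is
$$\Phi^a_G:(A^d)^{\OO(G)}\to(A^d)^{\OO(G)},\qquad x\mapsto\sum_{[V]}T_V(a(x_V)).$$
Its image is denoted by $\M^a_G(A)$.
\end{df}

When $d=1$ we identify the monomial $a_n(X)$ with its coefficient and recover \eqref{intro}. The ghost map is triangular: $\Phi^a_G(x)_U-\nu(U)x_U$ involves only the $x_V$ with $[V]\prec[U]$. Hence it is injective when $A$ is torsion-free, and it has a triangular inverse over $R\otimes\Q$. By homogeneity it commutes with the \emph{homotheties}
$$\langle t\rangle x=(t^{(G:U)}x_U)_{[U]},\qquad t\in A.$$

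\begin{df}\label{notions}
In the following conditions $A$ runs over all torsion-free $R$-algebras, and all operations are componentwise.
\begin{enumerate}
\item
A weight $a$ is \emph{$G$-additive} if $\M^a_G(A)$ is a subgroup. It is \emph{$G$-multiplicative} if, in addition, $d=1$ and $\M^a_G(A)$ is closed under products.
\item
We write $a\sim_Gb$ if $\M^a_G(A)=\M^b_G(A)$.
\item
Let $a^1,\dots,a^m,a$ be weights of dimensions $d_1,\dots,d_m,d$, where $m\ge1$. An $R$-multilinear map $\beta:R^{d_1}\times\cdots\times R^{d_m}\to R^d$ \emph{lifts to $G$} if it sends $\prod_i\M_G^{a^i}(A)$ into $\M^a_G(A)$.
\end{enumerate}
\end{df}

Taking for $A$ a polynomial ring over $R$, we see that each condition says that certain universal polynomials over $R\otimes\Q$ have coefficients in $R$. Thus $a$ is $G$-additive (resp.\ $G$-multiplicative) if and only if there is a functor $\W^a_G$ from all $R$-algebras to abelian groups (resp.\ commutative rings) whose underlying set-valued functor is $A\mapsto(A^d)^{\OO(G)}$ and for which $\Phi^a_G$ is a homomorphism. This functor is unique. For two such weights, $a\sim_Gb$ means that there is a \emph{strict natural isomorphism} $\tau:\W^a_G\to\W^b_G$, that is, one with $\Phi_G^b\circ\tau=\Phi_G^a$. It is unique and commutes with homotheties.

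By \eqref{local}, each condition of Definition \ref{notions} holds over $R$ if and only if it holds over every $R_p$. It holds automatically over $R_p$ for $p\notin\Dp(G)$, since all $\nu(U)$ are then units.

\begin{lem}\label{triangular}
Let $A$ be torsion-free.

{\rm(a)} $\M^a_G(A)$ is closed for the product of the discrete topologies.

{\rm(b)} If $w=\Phi^a_G(x)$ and $w_V=0$ for all $[V]\prec[U]$, then $w_U=\nu(U)x_U$.

{\rm(c)} If $\M^a_G(A)\subseteq\M^b_G(A)$ for all torsion-free $A$, then $a\sim_Gb$.
\end{lem}

\pf
Each coordinate of $(\Phi^a_G)^{-1}(w)$ depends on finitely many components of $w$, which gives (a). In (b), induction on the index shows that $x_V=0$ for $[V]\prec[U]$. In (c), the $U$-coordinate of $(\Phi^b_G)^{-1}\Phi^a_G(x)$ is $x_U$ plus a polynomial over $R$ in the $x_V$ with $[V]\prec[U]$. Such a map is invertible over $R$.
\qed

\begin{lem}\label{sylow}
If $p^k\mid|G|$, there are open subgroups $U\trianglelefteq V$ of $G$ such that $(V:U)=p^k$ and both $\varphi_U(G/V)$ and $\nu(V)$ are prime to $p$. In particular, $p^k\mid\nu(U)$.
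\end{lem}

\pf
Choose an open normal subgroup $N$ with $p^k\mid(G:N)$, a Sylow $p$-subgroup $V/N$ of $G/N$, and a normal subgroup $U/N$ of index $p^k$ in $V/N$. The $p$-groups $U/N$ and $V/N$ act on $G/V$, so their numbers of fixed points are congruent to $(G:V)$ modulo $p$.
\qed
\vskip 2mm

Let $\Gamma$ be a finite group and $C$ the cyclic group of the same order. The theorem of \cite{DSY} provides a homomorphism $\alpha$ from the Burnside ring of $C$ to that of $\Gamma$ such that $\varphi_U(\alpha(y))=\varphi_{U'}(y)$ whenever $U\le\Gamma$ and $U'\le C$ have the same order. We use it in the following form.

\begin{lem}\label{FW}
Let $V$ be open in $G$ and $r\ge1$. There are integers $\lambda_W$, $[W]\in\OO(G)$, which vanish unless $[V]\preceq[W]$ and $r\mid(V:W)$, such that
$$\sum_{[W]}\lambda_W\,\varphi_U(G/W)=
\begin{cases}
r\,\varphi_U(G/V)&\text{if }[V]\preceq[U]\text{ and }r\mid(V:U),\\
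0&\text{otherwise.}
\end{cases}$$
\end{lem}

\pf
Suppose first that $V=G$. The system is triangular, so it has a unique rational solution, and $\lambda_W=0$ if $r\nmid(G:W)$. For an open normal subgroup $N$, the $\lambda_W$ with $W\supseteq N$ solve the same system for $\Gamma=G/N$. They vanish if $r\nmid|\Gamma|$. Otherwise they are the coefficients of $\alpha(y)$, where $y$ is the transitive $C$-set with $r$ points. So they are integers.

In general, apply this case to the group $V$, and use
\begin{equation}\label{indmarks}
\varphi_U(G/W)=\sum_{gV\in(G/V)^U}\varphi_{g^{-1}Ug}(V/W)\qquad(W\le V).
\end{equation}
\qed

\section{Witt-Burnside groups associated with formal group laws}\label{groups}

All formal group laws are commutative and finite-dimensional. Our reference for the standard facts below is \cite{H}. Let $F$ be a law of dimension $d$ over $R$, and write
$$\log_F(X)=\sum_{n\ge1}a_n(X)/n$$
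with $a_n$ homogeneous of degree $n$. The Jacobian matrix of $\log_F$ has entries in $R[[X]]$, so $a=(a_n)$ is a weight over $R$ by Euler's identity. We call it the weight of $F$, and we allow $F$ to stand for $a$ in all notation.

Two laws $F,F'$ are \emph{strictly isomorphic} over $R$ if $\log_{F'}^{-1}\circ\log_F$ has coefficients in $R$. They are \emph{strictly isomorphic through degree $n$} if this holds for the terms of degree at most $n$. Truncating the series shows that the latter holds if and only if some law strictly isomorphic to $F'$ has the same $a_1,\dots,a_n$ as $F$.

For a torsion-free $R$-algebra $A$, let
$$\Cu^F(A)=\Bigl\{(c_n)_{n\ge1}:\ \sum_nc_nt^n/n=\log_F\gamma(t)\ \text{ for some curve }\gamma\in(tA[[t]])^d\Bigr\}.$$
This is an additive group, and it depends only on the strict isomorphism class of $F$. The Frobenius and Verschiebung operators on curves act on it by
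$$(\fr_rc)_n=c_{rn},\qquad(\ve_rc)_n=\begin{cases}r\,c_{n/r}&\text{if }r\mid n,\\0&\text{otherwise.}\end{cases}$$
Every curve is uniquely an $F$-sum of monomials $y_rt^r$. Hence every $c\in\Cu^F(A)$ is uniquely of the form
\begin{equation}\label{curve}
c=\sum_{r\ge1}\ve_r\,a(y_r),\qquad y_r\in A^d,\quad y_1=c_1 .
\end{equation}
In other words, $\Cu^F(A)=\M^F_{\hat\Z}(A)$. Likewise, $\M^F_{\Z/p^k}(A)$ consists of the truncations $(c_1,c_p,\dots,c_{p^k})$ of the elements of $\Cu^F(A)$.

\begin{thm}\label{existence}
For every formal group law $F$ over $R$, every profinite group $G$ and every torsion-free $R$-algebra $A$,
$$\M^F_G(A)=\Bigl\{\sum_{[V]}T_V(c^V):\ c^V\in\Cu^F(A)\Bigr\}.$$
In particular, $F$ is $G$-additive, and $F\sim_GF'$ if $F$ and $F'$ are strictly isomorphic.
\end{thm}

\pf
Let $S_n$ be the group of the displayed sums in which only classes with $(G:V)\ge n$ occur. Clearly $\M^F_G(A)\subseteq S_1$. With the integers $\lambda_W$ of Lemma \ref{FW}, a comparison of components gives
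$$T_V(\ve_rc)=\sum_{[W]}\lambda_W\,T_W(\fr_{(V:W)/r}\,c).$$
For $r\ge2$ only classes $[W]\succ[V]$ occur, and a given $[W]$ occurs for only finitely many pairs $([V],r)$. By \eqref{curve}, it follows that every element of $S_n$ is congruent modulo $S_{n+1}$ to a sum $\sum_{(G:V)=n}T_V(a(x_V))$ with $x_V\in A^d$.

Starting from $w\in S_1$ and repeating this step, we obtain $x$ such that $w-\Phi^F_G(x)\in S_n$ for all $n$. Elements of $S_n$ vanish at all subgroups of index less than $n$. Hence $w=\Phi^F_G(x)$.
\qed
\vskip 2mm

For an open subgroup $H$, induction and restriction are defined on ghost vectors by
$$({\rm Ind}_H^Gw)_U=\sum_{gH\in(G/H)^U}w_{g^{-1}Ug},\qquad({\rm Res}^G_Hw)_U=w_U\quad(U\le H).$$

\begin{prop}\label{indres}
These maps induce natural homomorphisms $\W^F_H\to\W^F_G$ and $\W^F_G\to\W^F_H$.
\end{prop}

\pf
It is enough to show that they preserve the ghost images over torsion-free algebras. Write $T^H$ for the operators of the group $H$. By \eqref{indmarks}, ${\rm Ind}_H^GT^H_V(c)=T_V(c)$ for $V\le H$. If $G/V\cong\coprod_iH/Z_i$ as an $H$-set, then ${\rm Res}^G_HT_V(c)=\sum_iT^H_{Z_i}(\fr_{(V:Z_i)}c)$. Now apply Theorem \ref{existence}.
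\qed

\begin{cor}\label{congruence}
Let $d=1$, let $A$ be any $R$-algebra, and let $U\trianglelefteq V$ be open subgroups with $(V:U)=p$ prime. Then every $w\in\M^F_G(A)$ satisfies $w_U\equiv a_pw_V^p\pmod{pA}$. In particular, $c_{pn}\equiv a_pc_n^p\pmod{pA}$ for $c\in\Cu^F(A)$.
\end{cor}

\pf
Write ${\rm Res}^G_Vw=\Phi^F_V(y)$. Then $w_V=y_V$ and $w_U=a_py_V^p+py_U$.
\qed

\section{Deformations of Witt-Burnside rings}\label{rings}

In this section we determine the $G$-additive and the $G$-multiplicative weights. The first five statements are proved in Section \ref{proofs}. We begin with the fact that only the order of $G$ matters.

\begin{thm}\label{transfer}
Let $F^1,\dots,F^m,F$ be formal group laws over $R$, and let $\beta$ be a multilinear map as in Definition \ref{notions}. Then $\beta$ lifts to $G$ if and only if it lifts to $\Z/p^k$ for every $p^k\mid|G|$.
\end{thm}

\begin{lem}\label{cyclic}
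Let $R$ be a $\Z_{(p)}$-algebra. Two laws over $R$ satisfy $F\sim_{\Z/p^k}F'$ if and only if they are strictly isomorphic through degree $p^k$.
\end{lem}

The next lemma is a version of the local-global principle of \cite[\S20]{H}.

\begin{lem}\label{glue}
For each prime $p$ let $E_p$ be a law of dimension $d$ over $R_p$. There is a law over $R$ that is strictly isomorphic to $E_p$ over $R_p$ for every $p$.
\end{lem}

\begin{thm}\label{converse}
A weight $a$ over $R$ is $G$-additive if and only if $a\sim_GF$ for some formal group law $F$ over $R$. If $b$ is the weight of any such $F$, then $a_p\equiv b_p\pmod p$ for all $p\in\Dp(G)$. Two laws satisfy $F\sim_GF'$ if and only if they are strictly isomorphic over $R_p$ through degree $p^k$ for every $p^k\mid|G|$.
\end{thm}

There are therefore many additive deformations. Multiplication is far more rigid.

\begin{lem}\label{rigid}
Let $R$ be a $\Z_{(p)}$-algebra and $k\ge1$. Let $F,F'$ be $\Z/p^k$-multiplicative laws with weights $a,a'$. Then $a_p$ is idempotent modulo $p$. If $a_p\equiv a'_p\pmod p$, then $F\sim_{\Z/p^k}F'$.
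\end{lem}

\begin{thm}\label{main}
Let $G$ be a profinite group and $R$ a torsion-free ring.

{\rm(a)} A one-dimensional law $F$ over $R$ is $G$-multiplicative if and only if there are idempotents $e_p\in R_p$ such that, for every $p^k\mid|G|$, the law $F$ is strictly isomorphic over $R_p$ to $X+Y-e_pXY$ through degree $p^k$. In that case $e_p\equiv a_p\pmod p$ for $p\in\Dp(G)$.

{\rm(b)} Let $a$ run over all $G$-multiplicative weights over $R$. The assignment
$$\W^a_G\mapsto(a_p\bmod p)_{p\in\Dp(G)}$$
is a bijection from the strict natural isomorphism classes of the ring functors $\W^a_G$ onto the set of idempotents of $\prod_{p\in\Dp(G)}R/pR$.
\end{thm}

\pf
(a) By Theorem \ref{transfer}, $F$ is $G$-multiplicative if and only if it is $\Z/p^k$-multiplicative over $R_p$ for every $p^k\mid|G|$. Let $e\in R_p$ be idempotent. The law $F_e$ has weight $(1,e,e,\dots)$. Over $R_pe$ its ghost map for $\Z/p^k$ is that of the classical Witt vectors of length $k+1$. Over $R_p(1-e)$ its ghost image is $\prod_{j\le k}p^jA$. So $F_e$ is $\Z/p^k$-multiplicative, and the condition is sufficient by Lemma \ref{cyclic}.

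Every idempotent of $R/pR$ lifts to $R_p$, so the condition is necessary by Lemmas \ref{rigid} and \ref{cyclic}. The congruence $e_p\equiv a_p$ follows from Theorem \ref{converse} for the group $\Z/p$.

(b) By Theorem \ref{converse} we need only consider weights of formal group laws, and the assignment is well defined. By (a) its values are idempotent. It is injective by Lemma \ref{rigid}, Lemma \ref{cyclic} and the last assertion of Theorem \ref{converse}. Given an idempotent of the product, lift its components to idempotents $e_p\in R_p$, and put $e_p=0$ for $p\notin\Dp(G)$. Apply Lemma \ref{glue} with $E_p=F_{e_p}$. By (a), the resulting law is $G$-multiplicative and has the given invariant.
\qed

\begin{cor}\label{integers}
Let $R=\Z$.

{\rm(a)} A one-dimensional law with logarithm $\sum a_nX^n/n$ is $G$-multiplicative if and only if there are $e_p\in\{0,1\}$ such that
$$a_{p^k}\equiv e_p\,a_{p^{k-1}}\pmod{p^k}\qquad\text{for every }p^k\mid|G|.$$

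{\rm(b)} For a set $\pi$ of primes, put $a^\pi_n=0$ if $n$ has a prime divisor in $\pi$, and $a_n^\pi=1$ otherwise. Then $a^\pi$ defines a ring functor $\W^\pi_G$. Every ring functor $\W^a_G$ is strictly isomorphic to $\W_G^\pi$ for exactly one $\pi\subseteq\Dp(G)$, namely $\pi=\{p\in\Dp(G):p\mid a_p\}$.
\end{cor}

\pf
(a) By \eqref{curve}, $\M^F_{\Z/p^k}(A)$ is generated from $(a_1,a_p,\dots,a_{p^k})$ by homotheties, Verschiebung and sums. By Lemma \ref{triangular}(c), we therefore have $F\sim_{\Z/p^k}F_e$ over $\Z_p$ if and only if this vector lies in $\M^{F_e}_{\Z/p^k}(\Z_p)$. For $e=0$ this says $p^j\mid a_{p^j}$ for $j\le k$. For $e=1$ it says $a_{p^j}\equiv a_{p^{j-1}}\pmod{p^j}$ for $1\le j\le k$, by Dwork's criterion for ghost vectors.

(b) Let $f=\sum a^\pi_nX^n/n$. If $p\in\pi$, then $f\in\Z_p[[X]]$. If $p\notin\pi$, then $f(X)-f(X^p)/p\in\Z_p[[X]]$, so $1-\exp(-f)\in\Z_p[[X]]$ by the Dieudonn\'e-Dwork lemma. Thus the law with logarithm $f$ is strictly isomorphic over each $\Z_p$ to $F_0$ or $F_1$. In particular it is defined over $\Z$, and Theorem \ref{main} applies.
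\qed

\begin{exm}\hfill{\rm

(a) For $q\in\Z$ the weight $q^{n-1}$ satisfies the congruences above, with $e_p=0$ exactly when $p\mid q$. This recovers the functor $\W^q_G$ of \cite{O1}. If $\Dp(G)$ is infinite, there are $2^{\aleph_0}$ deformations, of which only countably many have this form.

(b) The law $(X+Y)/(1-XY)$ has logarithm $\arctan X$. It yields a group for every $G$, and a ring exactly when $\Dp(G)$ contains no prime $p\equiv3\pmod4$.

(c) Let $q$ be any element of $R$. Then $F_q$ is $G$-multiplicative if and only if, for every $p^k\mid|G|$, the element $q^{p-1}$ is congruent modulo $p$ to an idempotent $e_p\in R_p$ and $e_p\binom qn\in R_p$ for all $n\le p^k$. Indeed, over $R_p(1-e_p)$ all $q^{n-1}/n$ are integral, while over $R_pe_p$ the element $q$ is a unit and $\log_{F_q}^{-1}\circ\log_{F_1}=(1-(1-X)^q)/q$.

(d) Over $\Z[q]$, the weights $q^{n-1}$ and $(1-(1-q)^n)/q$ belong to formal group laws, and for both the product $\beta(x,y)=qxy$ lifts to $\hat\Z$ (\cite{O4}, \cite[Section 2]{DO}). By Theorem \ref{transfer}, both deformations exist for every $G$.
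}\end{exm}

Over $\Z$ we can also list all rescaled products of the kind appearing in (d).

\begin{prop}\label{twist}
Let $F$ be a one-dimensional law over $\Z$ and $s\in\Z$. The product $sxy$ lifts to $G$ if and only if the following holds for every $p^k\mid|G|$:
$$\begin{cases}
p^k\mid s\,(a_{p^k}-a_{p^{k-1}})&\text{if }p\nmid a_p,\\
p\mid s\ \text{ or }\ p^k\mid a_{p^k}&\text{if }p\mid a_p.
\end{cases}$$
\end{prop}

\pf
By Theorem \ref{transfer} we may work over $\Z_p$ with $M=\M^F_{\Z/p^k}(A)$. The series $\log_F(pX)/p$ is integral and invertible under composition. So every element of $ptA[[t]]$ is the logarithm of a curve, and $M\supseteq\prod_{j\le k}p^{j+1}A$. In particular, $M$ is a $\Z_p$-module.

Suppose that $p\mid a_p$. If $p\nmid s$, we may take $s=1$, and Corollary \ref{integers}(a) applies. Let $p\mid s$ and $c\in\Cu^F(A)$. We have $c_p\in pA$, and \eqref{curve} applied to $\fr_pc$ gives
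$$c_{p^j}=a_{p^{j-1}}c_p^{\,p^{j-1}}+p\,c'_{p^{j-2}}\qquad(j\ge2)$$
for some $c'\in\Cu^F(A)$. By induction, $c_{p^j}\in p^{\lceil j/2\rceil}A$ for all $c$ and $j$. Hence $s\,M\cdot M\subseteq\prod_{j\le k}p^{j+1}A\subseteq M$.

Suppose that $p\nmid a_p$, so that $F$ has height one at $p$. By Honda's classification \cite{Ho}, $F$ is strictly isomorphic over $\Z_p$ to the law with logarithm $\sum_ju^jX^{p^j}/p^j$ for some $u\in\Z_p^\times$. As ghost images are $\Z_p$-modules, $M$ consists of the vectors $(u^jw_j)_{j\le k}$ with $(w_j)$ a classical ghost vector. By Dwork's criterion, all $a_{p^j}$ are units and $a_{p^k}\equiv ua_{p^{k-1}}\pmod{p^k}$. Moreover, $sxy$ lifts if and only if $(su^j)_{j\le k}$ is a classical ghost vector, that is, $p^k\mid s(u-1)$. This is the stated condition.
\qed

\section{Proofs of the postponed lemmas and theorems}\label{proofs}

\subsection{$p$-typical weights}
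For a weight or a sequence $c$, let $c^{(p)}$ be obtained by replacing $c_n$ with $0$ whenever $n$ is not a power of $p$. We call $c$ \emph{$p$-typical} if $c=c^{(p)}$. The following lemma adapts Cartier's $p$-typification to $G$. It does not assume that $a$ comes from a formal group law.

\begin{lem}\label{typical}
Let $R$ be a $\Z_{(p)}$-algebra. If $a$ is $G$-additive, then $a\sim_Ga^{(p)}$. If $F$ is a law and $c\in\Cu^F(A)$, then $c^{(p)}\in\Cu^F(A)$.
\end{lem}

\pf
Let $m$ be prime to $p$. Multiplication by $m$ on $\W^a_G$ is triangular with diagonal entries $m$, hence bijective. Let $A$ be torsion-free, $\zeta$ a primitive $m$-th root of unity, and $A'=A\otimes\Z[\zeta]$. For $w\in\M^a_G(A)$, the vector
$$\rho_mw=\frac1m\sum_{i=0}^{m-1}\langle\zeta^i\rangle w$$
lies in $\M^a_G(A')$. It is obtained from $w$ by replacing $w_U$ with $0$ whenever $m\nmid(G:U)$. So the coordinates of its preimage lie in $A'\cap(A\otimes\Q)=A$, and $\rho_mw\in\M^a_G(A)$.

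By Lemma \ref{triangular}(a), $\M^a_G(A)$ is then stable under
$$\varepsilon_m=\rho_m\prod_{\ell\ne p}(1-\rho_{m\ell}),$$
where $\ell$ runs over primes. This operator keeps exactly the components whose index has the form $mp^j$. If $m$ is the prime-to-$p$ part of $(G:V)$, then $\varepsilon_mT_V(a(y))=T_V(a^{(p)}(y))$. Hence $\M_G^{a^{(p)}}(A)\subseteq\M^a_G(A)$, and Lemma \ref{triangular}(c) gives the first assertion. The second is stability under $\varepsilon_1$ for $G=\hat\Z$.
\qed

\subsection{Proof of Theorem \ref{transfer}}
Fix $p$ and replace $R$ by $R_p$. Then $\beta$ lifts to $\Z/\ell^k$ for all primes $\ell\ne p$, so only powers of $p$ matter. Let $A$ be torsion-free.

Assume that $\beta$ lifts to $\Z/p^k$ for all $p^k\mid|G|$. By Lemma \ref{typical}, multilinearity and Lemma \ref{triangular}(a), it suffices to show that
$$w=\beta(T_{V_1}(c^1),\dots,T_{V_m}(c^m))$$
lies in $\M^F_G(A)$ when the $c^i\in\Cu^{F^i}(A)$ are $p$-typical. Decompose $\prod_iG/V_i$ into orbits $G/Z$. Since $\prod_i\varphi_U(G/V_i)=\sum_Z\varphi_U(G/Z)$, we have
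$$w=\sum_ZT_Z(b^Z),\qquad b^Z=\beta(\fr_{(V_1:Z)}c^1,\dots,\fr_{(V_m:Z)}c^m).$$
Each $b^Z$ is $p$-typical. By assumption, the coordinates of $(\Phi^F_{\hat\Z})^{-1}(b^Z)$ at $1$ and at all $p^k\mid|G|$ lie in $A^d$. Replace the other coordinates by $0$, and let $c\in\Cu^F(A)$ be the resulting ghost vector. Then $c^{(p)}_n=b^Z_n$ for all $n\mid|G|$. Hence $T_Z(b^Z)=T_Z(c^{(p)})$, which lies in $\M^F_G(A)$ by Lemma \ref{typical} and Theorem \ref{existence}.

Conversely, assume that $\beta$ lifts to $G$, and let $p^k\mid|G|$. By induction, starting from the trivial group, we may assume that $\beta$ lifts to $\Z/p^{k-1}$. Take $p$-typical $c^i\in\Cu^{F^i}(A)$. There is a $p$-typical $c\in\Cu^F(A)$ such that
$$\delta=\beta(c^1,\dots,c^m)-c$$
satisfies $\delta_n=0$ for $n<p^k$. It suffices to show that $\delta_{p^k}\in p^kA^d$, since this difference can then be absorbed into the last coordinate.

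Choose $U\trianglelefteq V$ as in Lemma \ref{sylow}, and write $(G/V)^m\cong\coprod_jG/Z_j$. The vector
$$w=\beta(T_V(c^1),\dots,T_V(c^m))-\sum_jT_{Z_j}(\fr_{(V:Z_j)}c)$$
lies in $\M^F_G(A)$, and $w_Z=\varphi_Z(G/V)^m\,\delta_{(V:Z)}$ for all $Z$. So $w_Z=0$ for $[Z]\prec[U]$. By Lemma \ref{triangular}(b),
$$\varphi_U(G/V)^m\,\delta_{p^k}\in\nu(U)A^d\subseteq p^kA^d.$$
Since $\varphi_U(G/V)$ is a unit in $A$, the claim follows.
\qed

\subsection{Proof of Lemma \ref{cyclic}}
If $F$ and $F'$ are strictly isomorphic through degree $p^k$, then some law strictly isomorphic to $F'$ has the same ghost map for $\Z/p^k$ as $F$. Hence $F\sim_{\Z/p^k}F'$.

Conversely, assume $F\sim_{\Z/p^k}F'$. Put $A=R[X]$ and $f(X)=\sum_ja_{p^j}(X)/p^j$, where $a$ is the weight of $F$. By Lemma \ref{typical}, $a^{(p)}(X)\in\Cu^F(A)$. This says that $\log_F^{-1}(f(tX))$ is a curve over $A$, so $\phi=\log_F^{-1}\circ f$ has coefficients in $R$. By the assumption and Lemma \ref{typical}, some element of $\Cu^{F'}(A)$ agrees with $a^{(p)}(X)$ at all $n\le p^k$. So $\log_{F'}^{-1}\circ f$ is integral through degree $p^k$. Composing with $\phi^{-1}$ gives the result.
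\qed

\subsection{Proof of Lemma \ref{glue}}
We construct $f=X+f_2+f_3+\cdots$ over $R\otimes\Q$, with $f_n$ homogeneous of degree $n$, so that each $\phi_p=\log_{E_p}^{-1}\circ f$ has coefficients in $R_p$. Suppose this has been achieved in degrees less than $n$. The degree $n$ part of $f=\log_{E_p}\circ\phi_p$ reads
$$f_n=\phi_{p,n}+g_p,$$
where $g_p$ depends only on $\log_{E_p}$ through degree $n$ and on $\phi_p$ in degrees less than $n$. For $p>n$, $g_p$ has coefficients in $R_p$. By \eqref{local} we can therefore choose $f_n\equiv g_p$ modulo $R_p$ for all $p$ at once.

The law $f^{-1}(f(X)+f(Y))$ equals $\phi_p^{-1}E_p(\phi_p(X),\phi_p(Y))$ for every $p$. By \eqref{local} it is defined over $R$.
\qed

\subsection{Proof of Theorem \ref{converse}}
The last assertion follows from Theorem \ref{transfer} for $\beta={\rm id}$, together with Lemmas \ref{triangular}(c) and \ref{cyclic}. If $a\sim_GF$, then $a$ is $G$-additive by Theorem \ref{existence}.

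Now let $a$ be $G$-additive. Fix $p$ and work over $R_p$. We claim that there is a law $E_p$ whose weight agrees with $a$ at every $p^k\mid|G|$. We start from the additive law. Suppose that $p^k\mid|G|$ and that $E$ is a law whose weight $b$ satisfies $b_{p^j}=a_{p^j}$ for $j<k$. Put $\Delta=a^{(p)}-b^{(p)}$, so that $\Delta_n=0$ for $n<p^k$, and put $\delta=\Delta_{p^k}$. By Lemma \ref{typical}, both $a^{(p)}$ and $b^{(p)}$ are $G$-additive.

Choose $U\trianglelefteq V$ as in Lemma \ref{sylow}, and let $A=R_p[X,Y]$. Define $z$, with coordinates in $A^d$, by
$$\Phi_G^{b^{(p)}}(z)=T_V(b^{(p)}(X))+T_V(b^{(p)}(Y)).$$
By Lemma \ref{triangular}(b), $z_V=X+Y$, and $z_W=0$ unless $[V]\preceq[W]$. The vector
\begin{align*}
w&=T_V(a^{(p)}(X))+T_V(a^{(p)}(Y))-\Phi^{a^{(p)}}_G(z)\\
&=T_V(\Delta(X))+T_V(\Delta(Y))-\sum_{[W]\succeq[V]}T_W(\Delta(z_W))
\end{align*}
lies in $\M_G^{a^{(p)}}(A)$. The second expression shows that $w$ vanishes at all subgroups of index less than $(G:U)$, and that
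$$w_U=\varphi_U(G/V)\bigl(\delta(X)+\delta(Y)-\delta(X+Y)\bigr).$$
By Lemma \ref{triangular}(b) and the choice of $U$ and $V$,
\begin{equation}\label{cocycle}
\delta(X)+\delta(Y)-\delta(X+Y)\in p^kA^d.
\end{equation}

Put $g=\log_E+\delta/p^k$. Modulo terms of degree greater than $p^k$,
$$g^{-1}(g(X)+g(Y))\equiv E(X,Y)+\frac{\delta(X)+\delta(Y)-\delta(X+Y)}{p^k}.$$
By \eqref{cocycle} the right side has coefficients in $R_p$. Lazard's extension theorem \cite[Chapter II]{La} states that, over any commutative ring, a series satisfying the axioms of a commutative formal group law through degree $n$ agrees through degree $n$ with such a law. We obtain a law over $R_p$ whose logarithm agrees with $g$ through degree $p^k$. Its weight agrees with $a$ at $1,p,\dots,p^k$. This step leaves $E$ unchanged in degrees less than $p^k$, so the process either stops or converges. This proves the claim.

The $p$-typical parts of $a$ and of the weight of $E_p$ have the same ghost map for $G$. By Lemma \ref{typical}, $a\sim_GE_p$ over $R_p$. Let $F$ be the law obtained from the $E_p$ by Lemma \ref{glue}. Then $a\sim_GF$ over every $R_p$, hence over $R$.

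Finally, if two weights satisfy $b\sim_{\Z/p}b'$, then $(X,b_p(X))=(y_1,b'_p(y_1)+py_p)$ for some integral $y$, so $b_p\equiv b'_p\pmod p$. For $p\in\Dp(G)$, any law $F$ with $a\sim_GF$ satisfies $F\sim_{\Z/p}E_p$ over $R_p$, by Theorem \ref{transfer}. This gives the asserted congruence.
\qed

\subsection{Proof of Lemma \ref{rigid}}
The square of $(a_1,a_p,\dots,a_{p^k})$ is the ghost vector of some $(z_0,\dots,z_k)\in R^{k+1}$. Thus $z_0=1$ and
\begin{equation}\label{square}
a_{p^j}^2=a_{p^j}+\sum_{i=1}^jp^ia_{p^{j-i}}z_i^{p^{j-i}}\qquad(1\le j\le k).
\end{equation}
The case $j=1$ shows that $a_p$ is idempotent modulo $p$. By Corollary \ref{congruence}, $a_{p^j}\equiv a_p\pmod p$ for all $j\ge1$. The same statements hold for $a'$, with coordinates $z'_i$.

Assume $a_p\equiv a_p'\pmod p$. For $k=1$ the two ghost images clearly coincide. Let $k\ge2$. By induction and Lemma \ref{cyclic}, we may replace $F'$ by a strictly isomorphic law such that $a'_n=a_n$ for $n\le p^{k-1}$. Then $z'_i=z_i$ for $i<k$. Subtracting the two equations \eqref{square} for $j=k$ gives
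$$(a_{p^k}-a'_{p^k})(a_{p^k}+a'_{p^k}-1)\in p^kR.$$
The second factor is congruent modulo $p$ to $2a_p-1$, whose square is $1$ modulo $p$. So it is a unit modulo $p^k$, and $a_{p^k}\equiv a'_{p^k}\pmod{p^k}$. The two ghost maps now differ only by a multiple of $p^k$ in the last component, and so they have the same image.
\qed

\section{Classification of $\W^a_G(A)$ up to isomorphism}

We now compare the values of two ring functors at a single $R$-algebra $A$, which may have torsion. A ring isomorphism $\tau:\W^a_G(A)\to\W^b_G(A)$ is \emph{strict} if $\Phi^b_G\circ\tau=\Phi^a_G$.

\begin{thm}\label{classification}
Let $G$ be a profinite group, let $a,b$ be $G$-multiplicative weights over $R$, and let $A$ be an $R$-algebra. The following are equivalent.
\begin{enumerate}
\item
$a_p\equiv b_p\pmod{pA}$ for all $p\in\Dp(G)$.
\item
The restrictions of $\W^a_G$ and $\W^b_G$ to $A$-algebras are strictly naturally isomorphic.
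\item
The rings $\W^a_G(A)$ and $\W^b_G(A)$ are strictly isomorphic.
\item
There is a ring isomorphism $\W^a_G(A)\to\W^b_G(A)$ that commutes with $\langle t\rangle$ for all $t\in R$.
\end{enumerate}
Suppose that no $R/pR$ with $p\in\Dp(G)$ has an idempotent other than $0$ and $1$, as is the case for $R=\Z$. Then these conditions are also equivalent to
\begin{enumerate}
\setcounter{enumi}{4}
\item
$\W^a_G(A)$ and $\W^b_G(A)$ are isomorphic as abstract rings.
\end{enumerate}
\end{thm}

The proof takes two steps. We first construct the isomorphism, and then we compute an invariant of the abstract ring.

\begin{lem}\label{construct}
If {\rm(1)} holds, there is a strict natural isomorphism as in {\rm(2)} that commutes with homotheties.
\end{lem}

\pf
For $p\in\Dp(G)$, let $Z_p$ be the locus in ${\rm Spec}\,R/pR$ where the idempotents $a_p$ and $b_p$ differ. It is open and closed there, so locally on ${\rm Spec}\,R$ it is cut out by $p$ or by $1$. Hence its complement in ${\rm Spec}\,R$ is an affine open subscheme ${\rm Spec}\,S_p$. The algebra $S_p$ is flat over $R$, and $a_p\equiv b_p\pmod{pS_p}$.

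By (1), the image of ${\rm Spec}\,A$ avoids every $Z_p$. So $R\to A$ factors through the tensor product $R'$ of all the $S_p$ over $R$. This algebra is flat over $R$, hence torsion-free. Theorem \ref{main}(b) gives $a\sim_Gb$ over $R'$, and the resulting isomorphism has the required properties.
\qed
\vskip 2mm

For a ring $W$, let $W^2$ be the additive subgroup generated by all products. On $W=\W^a_G(A)$ the homotheties are additive and satisfy $\langle t\rangle(xy)=(\langle t\rangle x)y$, as one checks on ghost components in the universal case. So they act on $W/(W^2+pW)$.

\begin{prop}\label{invariant}
Let $a$ be $G$-multiplicative, $W=\W^a_G(A)$ and $p\in\Dp(G)$. Then
$$W/(W^2+pW)\ \cong\prod_{[U]:\ p\,\mid\,\nu(U)}A/(pA+a_pA),$$
and $\langle t\rangle$ acts on the factor of $[U]$ as multiplication by $t^{(G:U)}$.
\end{prop}

\pf
By Theorem \ref{converse} we may assume that $a$ is the weight of a law $F$. Put $J=pA+a_pA$ and $B=A/J$. In $B$ we have $a_p=0$, and every prime other than $p$ is invertible. By Lemma \ref{construct}, $\W^a_G(B)\cong\W^{F_0}_G(B)$ compatibly with homotheties. The latter ring is $B^{\OO(G)}$, with componentwise addition and with the product $(\nu(U)x_Uy_U)_{[U]}$. It is killed by $p$, and its quotient by its square is the product in the statement.

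The kernel of the surjection $W\to\W^a_G(B)$ is $K=J^{\OO(G)}$, and we have just seen that $K\supseteq pW$. It remains to prove that $K\subseteq W^2+pW$.

Choose the $y_r$ in \eqref{curve} recursively to obtain $c\in\Cu^F(R)$ with $c_n\equiv1\pmod p$ for all $n$ prime to $p$. By Corollary \ref{congruence}, $c_n\equiv a_p\pmod p$ when $p\mid n$. Hence $(1-c_n)J\subseteq pA$ for all $n$. By Theorem \ref{existence}, $T_G(c)$ is the ghost vector of an element of $\W^a_G(R)$. Let $u$ be the image of this element in $W$.

Let $W_n$ be the ideal of vectors whose coordinates vanish at all subgroups of index less than $n$. Let $(G:U)=n$. On $W_n$ the $U$-coordinate is additive, and multiplication by $u$ multiplies it by $c_n$. Both facts follow from Lemma \ref{triangular}(b) in the universal case. Given $x\in K\cap W_n$, choose $z\in W_n$ with $pz_U=(1-c_n)x_U$ for all $U$ of index $n$. Then
$$x-ux-pz\in K\cap W_{n+1}.$$
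Starting from any $x^{(1)}\in K$, we thus obtain $x^{(n)},z^{(n)}\in W_n$ with $x^{(n+1)}=x^{(n)}-ux^{(n)}-pz^{(n)}$. The coordinates of index less than $n$ of a sum or product depend only on coordinates of index less than $n$. So the series below converge coordinatewise, and
$$x^{(1)}=u\sum_nx^{(n)}+p\sum_nz^{(n)}\in W^2+pW.$$
\qed
\vskip 2mm

\noindent{\bf Proof of Theorem \ref{classification}.}
By Theorem \ref{converse} we may assume that $a$ and $b$ are weights of formal group laws. Lemma \ref{construct} shows that (1) implies (2) and (4). Clearly (2) implies (3), and (4) implies (5). Fix $p\in\Dp(G)$.

Assume (3), so that $\M^a_G(A)=\M^b_G(A)$. Take $U\trianglelefteq V$ as in Lemma \ref{sylow} with $k=1$, and let $w=T_V(a(1))$. Corollary \ref{congruence} gives
$$a_p\nu(V)^p\equiv w_U\equiv b_p\nu(V)^p\pmod{pA}.$$
Since $p\nmid\nu(V)$, we obtain (1).

Assume (4). The product in Proposition \ref{invariant} has at least one factor, by Lemma \ref{sylow}. The homothety $\langle b_p\rangle$ acts as zero on the quotient attached to $b$, hence also on the one attached to $a$. So a power of $b_p$ lies in $pA+a_pA$, and similarly with $a$ and $b$ interchanged. The idempotents $a_p$ and $b_p$ therefore generate the same ideal of $A/pA$, and so they are equal.

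Finally, assume (5) and the hypothesis on $R$. If $a_p\not\equiv b_p\pmod{pR}$, we may suppose that $a_p\equiv0$ and $b_p\equiv1$. By Proposition \ref{invariant}, the ring $\W^b_G(A)$ satisfies $W=W^2+pW$. Then so does $\W^a_G(A)$, which forces $A/pA=0$. In either case $a_p\equiv b_p\pmod{pA}$.
\qed

\begin{rem}{\rm
Some hypothesis on $R$ is needed in (5). For $R=A=\Z\times\Z$ and $G\ne1$, the laws $F_{(0,1)}$ and $F_{(1,0)}$ give isomorphic rings but violate (1). Also, a strict isomorphism over a single ring with torsion need not be unique: $(x,y)\mapsto(x,-y)$ is a strict automorphism of $\W^{F_0}_{\Z/3}(\mathbb F_3)$. The uniqueness assertion in \cite[Section 8]{O1} should therefore be understood for natural isomorphisms.
}\end{rem}

Taking $R=\Z$, we arrive at the following form of the classification.

\begin{cor}
Let $G$ be any profinite group and $A$ any commutative ring with identity. For $\pi,\pi'\subseteq\Dp(G)$, the rings $\W_G^{\pi}(A)$ and $\W_G^{\pi'}(A)$ are isomorphic if and only if every prime lying in exactly one of $\pi,\pi'$ is invertible in $A$. In particular, for integers $q$ and $r$, the rings $\W^q_G(A)$ and $\W^r_G(A)$ are isomorphic if and only if every prime of $\Dp(G)$ dividing exactly one of $q,r$ is invertible in $A$.
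\end{cor}

\end{document}
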